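\documentclass[10pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Res}{Res}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}

\begin{document}
\title[Odd Heat Invariants of Foliations]{Odd heat invariants and singular leaf closures of Riemannian foliations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine when odd powers of $t^{1/2}$ occur in the normalized basic heat traces of a Riemannian foliation. On basic forms they are absent in all degrees if and only if the leaf closures have constant dimension and are transversally orientable. In particular, on a simply connected manifold the basic Hodge spectra determine whether there are singular leaf closures, as well as the dimension and the volume of the set that these form. On functions, singular leaf closures can be invisible to all orders. Richardson conjectured that orientability alone excludes the odd terms there. This is false, and we prove the sharp replacement. All results also hold for the invariant spectra of compact group actions.
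\end{abstract}

\maketitle

\section{Introduction}

The heat trace of a closed Riemannian $n$-manifold is asymptotic to $(4\pi t)^{-n/2}$ times a power series in $t$ \cite{MP}. On a quotient by a finite group, the series may also contain odd powers of $t^{1/2}$, which come from fixed point sets of odd codimension \cite{D}. The smooth part of the space cannot cancel such terms, and this makes them useful in inverse spectral theory. They show, for instance, that local orientability of an orbifold is determined by its spectrum (see \cite{DGGW}, \cite{RS}, and, for forms, \cite{Gi}).

Much less is known for compact groups of positive dimension. Br\"uning and Heintze \cite{BH2} expanded the trace on invariant functions in powers of $t^{1/2}$ and $\log t$, and the logarithms were excluded in constant curvature in \cite{BS}. Adelstein and Sandoval \cite{AS} asked what the invariant spectrum reveals about the singular set, and showed that on functions it does not detect non-orbifold singularities.

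Let now $\mathcal F$ be a Riemannian foliation of codimension $q$ on a closed, connected manifold $M$ with a bundle-like metric. Let $X$ be the space of leaf closures, $m=\dim X$, and let $K_B^p(t)$ be the trace of the heat operator of the basic Laplacian on $p$-forms. Richardson \cite{Ri} obtained the Br\"uning--Heintze expansion for $K_B^0$, and computed its first coefficients in codimension at most two and for leaf closures of constant dimension. He conjectured, for foliations and for group actions, that no logarithms occur, and that the odd terms vanish under an orientability hypothesis \cite[Conjectures 2.5 and 2.6]{Ri}. We call the second assertion the \emph{parity conjecture}. As a preliminary step we derive an expansion
\begin{equation}\label{exp}
K_B^p(t)\sim\frac1{(4\pi t)^{m/2}}\sum_{j\ge0}a_j^p\,t^{j/2}.
\end{equation}
The subject of this paper is the \emph{odd invariants}, the $a_j^p$ with $j$ odd.

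A leaf closure $L$ has a normal space $V_L$ and a compact linear holonomy group $H_L\subset O(V_L)$, and $X$ is modelled near $L$ on $V_L/H_L$. Let $V_L'$ be the orthogonal complement of the fixed vectors. The connected stratum of $X$ through $L$ has codimension $c_L=\dim V_L'/H_L$. If $c_L=1$, we call it a \emph{boundary stratum} $\Sigma$ and put $n_\Sigma=\dim V_L'$. We call $L$ \emph{singular} if $H_L$ is infinite, that is, if $\dim L$ is not maximal. We call $L$ \emph{reversing} if the character
\[
\epsilon(\gamma)=\det(\gamma|V_L)\,\det(\Ad\gamma\,|\,\mathfrak h_L)
\]
of $H_L$ is nontrivial. A nonsingular leaf closure is reversing exactly when it is not transversally orientable. Leaf closures that are neither singular nor reversing will be called \emph{ordinary}.

Our first result (Theorem~\ref{forms}) locates the first odd invariant exactly.

\smallskip
\emph{If all leaf closures are ordinary, all odd invariants vanish. Otherwise, the least odd $j$ for which some $a_j^p$ is nonzero is the codimension in $X$ of the set of leaf closures that are not ordinary.}
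\smallskip

If $M$ is simply connected and the set $X_{\rm sing}$ of singular leaf closures is not empty, then its codimension is an odd number $c=2k-1$, and (Corollary~\ref{killing})
\begin{equation}\label{volume}
\sum_pa_c^p\,z^p=(4\pi)^{c/2}\,\Vol_{m-c}(X_{\rm sing})\,(-z)^k(1+z)^{q-2k}.
\end{equation}
Thus the existence, dimension and volume of the singular set are spectral invariants. Forms cannot be dispensed with here. In Example~\ref{berger}, two foliations have the same basic spectrum on functions, and only one of them has singular leaf closures.

Our second result (Theorem~\ref{functions}) settles the parity conjecture. Elementary examples contradict the conjecture as stated, and the correct assertion is as follows.

\smallskip
\emph{For $m\ge2$, the odd invariants $a_j^0$ vanish for every bundle-like metric if and only if no leaf closure is reversing and $n_\Sigma=2$ for every boundary stratum.}
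\smallskip

Apart from orientability, nothing is assumed about the strata of higher codimension. Their contributions vanish to all orders because of a duality in invariant theory. Knop \cite{Kn} identified the canonical module of a ring of invariants, and Stanley \cite{St1} showed how the canonical module governs the functional equation of a Hilbert series. We extend this equation to traces of differential operators, and from there to arbitrary symbols.

All of these statements also hold for an isometric action of a compact Lie group $G$ on a closed manifold $W$ with connected quotient. There $X=W/G$ and $q=\dim W$, the pair $(H_L,V_L)$ is the effective slice representation, and $K_B^p$ is the trace on all \emph{invariant} $p$-forms. We remark that the odd invariants do not detect finite, orientation preserving holonomy, so that our results do not decide whether orbifolds can be distinguished from manifolds.

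In Section~\ref{setup} we reduce the trace to distributions attached to a representation. Section~\ref{odd} treats the first odd invariant, Section~\ref{parity} treats the parity conjecture, and Section~\ref{examples} contains examples.

\section{Heat Operators on the Basic Manifold and on a Slice}\label{setup}

We first pass to a group action, following \cite{E} and \cite{Ri}. Let $\widehat M$ be the transverse orthonormal frame bundle, and let $G=O(q)$. By Molino's theorem \cite{Mo}, the leaf closures of the lifted foliation are the fibers of an equivariant fibration over a closed $G$-manifold $W$, with $W/G=X$. The standard horizontal fields of the transverse Levi-Civita connection project to vector fields $e_1,\dots,e_q$ on $W$, which span $TW$ together with the fundamental fields.

Basic $p$-forms are the invariant sections of $E=W\times\Lambda^p\R^q$, and their exterior derivative is the restriction of $d=\sum\theta^i\wedge e_i$, where $(\theta^i)$ is the standard basis. Let $d^*$ be the adjoint for the direct image of the volume of $\widehat M$. Let $(Y_a)$ be an orthonormal basis of $\mathfrak g$, acting on sections. Then
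\[
P=dd^*+d^*d-\sum Y_a^2
\]
is invariant, has a positive scalar principal symbol, and restricts to the basic Laplacian on invariant sections. Its symbol induces the usual metric on the strata of $X$.

If $w\in W$ lies over $L$, the fields $e_i$ identify the slice at $w$ with $V_L\subset\R^q$, and $H_L$ is by definition the image of the isotropy group $G_w$ in $O(V_L)$. Thus
\begin{equation}\label{fiber}
E_w=\Lambda^p(V_L\oplus U),
\end{equation}
where $U$ is the tangent space of $L$ modulo that of the leaf. For a group action we take $E=\Lambda^pT^*W$ and the Hodge Laplacian $P$, and $U$ is the tangent space of the orbit. From now on the two cases are treated together.

Let $H\subset O(V)$ be compact, $n=\dim V$, $m=\dim V/H$, and let $F$ be a real representation of $H$. Let $\Pi$ be the projection of $L^2(V,F_\C)$ onto the invariants. For a Schwartz function $u(x,\xi)$ on $T^*V$ with values in $\operatorname{End}F_\C$, we put
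\[
\tau_h(u)=\tr\big(\Pi\,u^w(x,hD)\big)=\tr\big(\Pi\,u^w(\sqrt h\,x,\sqrt h\,D)\big).
\]
Here $u^w$ is the Weyl quantization; see \cite{Fo}, \cite{Z} for its standard properties. The oscillator $N=\frac12(|x|^2+|D|^2)$ commutes with $\Pi$, so $\tau_h$ is invariant under the rotations $x+i\xi\mapsto e^{i\theta}(x+i\xi)$. The Bargmann transform identifies the span of the Hermite functions equivariantly with the polynomial ring $\C[V]$, and $N$ with the degree plus $n/2$.

\begin{lemma}\label{tau}
There are tempered distributions $\tau_j$ such that $\tau_h(u)\sim\sum_{j\ge0}h^{j-m}\tau_j(u)$ as $h\to0$. For $\lambda,\mu>0$,
\begin{equation}\label{scale}
\tau_j\big(u(\lambda x,\mu\xi)\big)=(\lambda\mu)^{j-m}\tau_j(u).
\end{equation}
\end{lemma}

\begin{proof}
We reduce to Riemann sums, as one does in toric geometry (cf.\ \cite{GS}). After averaging $u$ over $H$, the trace $\tau_h(u)$ is the integral of the class function $\gamma\mapsto\tr(\gamma u^w)$. Let $T$ be a maximal torus of the centralizer of some $\gamma_0\in H$. By Weyl's integration formula for disconnected groups \cite{We}, the integral over $\gamma_0H^0$ is a constant multiple of the integral over $\gamma_0T$ with the weight $\det(1-\Ad\gamma\,|\,\mathfrak h/\mathfrak t)$. This weight, extended by zero, is a finite combination of characters of the compact abelian group $C$ generated by $\gamma_0$ and $T$.

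Diagonalize $C$ on $V_\C$ and on $F_\C$, and let $e_\nu$, $\nu\in\N^n$, be the normalized monomials. Then $\tau_h(u)$ is a finite combination of sums
\[
\sum_{\nu\in\mathcal N}\langle f^w(\sqrt h\,x,\sqrt h\,D)e_\nu,e_\nu\rangle,
\]
where $f$ is a matrix entry of $u$ and $\mathcal N$ is the intersection of $\N^n$ with a coset of a subgroup of $\mathbb Z^n$.

Up to an arbitrarily high power of $h$ in trace norm, the operator here is a Toeplitz operator whose symbol is a polynomial in $h$ with Schwartz coefficients. The diagonal entries of a Toeplitz operator are
\[
\int_{\R_+^n}g(hy)\prod_i\frac{y_i^{\nu_i}e^{-y_i}}{\nu_i!}\,dy,
\]
where $g$, the average of the symbol over the diagonal torus, is a Schwartz function on the closed orthant. We apply Taylor's formula at $y=\nu$. The moments of $(y-\nu)^\beta$ are polynomials in $\nu$ of degree at most $|\beta|/2$. Hence, for every $J$, the entry is
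\[
\sum_{j<J}h^jg_j(h\nu)+O\big(h^J(1+h|\nu|)^{-n-1}\big)
\]
with Schwartz functions $g_j$. By \cite{ES}, the set $\mathcal N$ is a finite disjoint union of sets $\nu_0+\N v_1+\dots+\N v_r$ with linearly independent $v_i\in\N^n$. The Euler--Maclaurin formula in each of the $r$ variables now gives an expansion in integer powers of $h$.

The coefficients are continuous in $u$ by the Banach--Steinhaus theorem. The equivariant polynomials of degree at most $d$ form a space of dimension $O(d^m)$, and $u^w(\sqrt h\,x,\sqrt h\,D)(1+hN)^{m+1}$ is bounded uniformly in $h$. So $\tau_h(u)=O(h^{-m})$. Finally, conjugation by a dilation gives $\tau_h(u(\lambda x,\mu\xi))=\tau_{\lambda\mu h}(u)$, which implies \eqref{scale}.
\end{proof}

By the formulas of Mehler and Molien, if $h=\tanh(s/2)$, then
\begin{equation}\label{mehler}
\tau_h\big(e^{-|x|^2-|\xi|^2}\big)=\cosh^n(s/2)\,Z(s),
\end{equation}
where
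\begin{equation}\label{molien}
Z(s)=\tr(\Pi e^{-sN})=\int_H\frac{\tr(\gamma|F)}{\det(e^{s/2}-e^{-s/2}\gamma)}\,d\gamma .
\end{equation}
This is a rational function of $e^{-s/2}$. We write $b_H(F)$ for the constant term of its Laurent series at $s=0$.

We return to $P$. Fix $L\in X$ and $w$ over it, and let $(H,V)=(H_L,V_L)$. Let $F\subset E_w$ be the subspace fixed by the kernel of $G_w\to H$. We identify a slice at $w$ with a ball in $V$, and trivialize $E$ equivariantly over it. Invariant sections over the corresponding tube become $H$-equivariant functions with values in $F$.

\begin{lemma}\label{local}
Let $\phi$ be a smooth invariant function supported in a small tube about the orbit of $w$. Then, on invariant sections,
\[
\tr(e^{-h^2P}\phi)\sim\sum_{i\ge0}h^i\tau_h(u_i),\qquad u_i=\sum_{|\beta|\le i}\partial^\beta\phi(x)\,u_{i\beta}(x,\xi).
\]
The $u_{i\beta}$ are Schwartz functions independent of $\phi$, and $u_i(x,-\xi)=(-1)^iu_i(x,\xi)$. Moreover $u_0=\phi(x)e^{-|\xi|_x^2}$, where $|\xi|^2_x$ is induced by the symbol of $P$.
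\end{lemma}

\begin{proof}
Let $\mathfrak m$ be an invariant complement of $\mathfrak g_w$. Extend a section $f$ over the slice by $\tilde f(e^Yx)=e^Yf(x)$ for small $Y\in\mathfrak m$, and let $P'f$ be the restriction of $P\tilde f$. Then $P'$ is an $H$-invariant operator on $F$-valued functions. It has a positive scalar symbol $|\xi|_x^2$ and agrees with $P$ on invariants. We extend it invariantly to $V$, as the Euclidean Laplacian near infinity.

Let $\psi$ be an invariant cutoff equal to $1$ near the small tube. The kernel of $[P',\psi]e^{-tP'}\phi$ has compact support and is $O(t^\infty)$ with all its derivatives. Duhamel's formula therefore gives
\begin{equation}\label{duhamel}
\tr(e^{-tP}\phi)=\tr(\Pi\,\psi e^{-tP'}\phi)+O(t^\infty).
\end{equation}
If $\mathcal K$ is the heat kernel of $P'$, then $\psi e^{-h^2P'}\phi=u^w(x,hD)$ with
\[
u=\int e^{-iy\cdot\xi}\,\psi(x+\tfrac h2y)\,h^n\mathcal K(h^2,x+\tfrac h2y,x-\tfrac h2y)\,\phi(x-\tfrac h2y)\,dy.
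\]
Insert the Minakshisundaram--Pleijel expansion of $\mathcal K$ and expand in $h$. This gives an asymptotic series in the Schwartz space. The series multiplying $e^{-iy\cdot\xi}$ is unchanged by $(h,y)\mapsto(-h,-y)$, which proves the parity of $u_i$.
\end{proof}

With a partition of unity, we obtain the following for every invariant $\phi$. The case $\phi=1$ is \eqref{exp}.

\begin{proposition}
We have $\tr(e^{-h^2P}\phi)\sim\sum_{l\ge0}h^{l-m}\alpha_l(\phi)$. In the situation of Lemma~\ref{local}, $\alpha_l(\phi)=\sum_{i+j=l}\tau_j(u_i)$.
\end{proposition}

\section{Formulas for the First Odd Basic Heat Invariant}\label{odd}

We apply the terms boundary, singular, reversing and ordinary to representations as well. The following condition is inherited by all slices:
\begin{equation}\tag{B}
n_\Sigma\le2\quad\text{for every boundary stratum }\Sigma.
\end{equation}

\subsection{The Canonical Form of a Slice}

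The next lemma is essentially a case of Knop's theorem \cite{Kn}. We include a proof, since we need it under the hypothesis (B) on the real orbit space.

\begin{lemma}\label{knop}
Suppose that $H\subset O(V)$ satisfies {\rm(B)}. Then the principal isotropy group is finite. Let $Y=\operatorname{Spec}\C[V]^{H^0}$. The contraction of the volume form of $V_\C$ with a basis of $\mathfrak h$ is the pullback of an $m$-form $\omega$, which is regular and nowhere zero on a smooth open subset of $Y$ whose complement has codimension at least two.
\end{lemma}

\begin{proof}
A generic point of a boundary stratum of $H^0$ lies on a boundary stratum of $H$ with the same space $V'$. So we may assume that $H$ is connected. By Luna's slice theorem \cite{Lu}, the quotient map $\pi:V_\C\to Y$ is modelled, locally on $Y$, on that of $H_\C\times_S(V^0\oplus V')_\C$. Here $S$ is the stabilizer of a point with closed orbit, and it acts trivially on $V^0$. This slice is the complexification of a slice representation of $V$ \cite[\S5]{Sch}.

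Suppose that the corresponding stratum has codimension at least two. We claim that the null cone in $V'_\C$ has codimension at least two as well. If $\dim V'=2$, the group acts through a finite group and the claim is clear. Otherwise the quadric $\sum x_i^2=0$ is irreducible and contains the null cone. If they were equal, every homogeneous invariant of positive degree would be divisible by $\sum x_i^2$, and the stratum would have codimension one. This proves the claim.

Let $Y'$ be the union of the strata of codimension at most one. It is smooth, and the complements of $Y'$ and of $\pi^{-1}(Y')$ have codimension at least two. Over $Y'$, condition (B) says that $S$ acts on the slice through a subgroup of $O(2,\C)$. The isotropy algebra of a generic point $[g,v]$ of the model is therefore $\Ad(g)\mathfrak s_0$, where $\mathfrak s_0$ is the kernel of $\mathfrak s$ on the slice. So the orthogonal projection of $\mathfrak h_\C$ onto the isotropy algebra extends holomorphically from the principal stratum to $\pi^{-1}(Y')$, and by Hartogs' theorem to $V_\C$. It is homogeneous of degree zero, hence constant. Since $H$ acts effectively, it is zero.

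The contracted volume form is invariant and horizontal. It thus descends to a nowhere zero form $\omega$ on the principal stratum. At a boundary stratum, $\dim V'=1$ is impossible, for the form would restrict to a volume form on the slice invariant under a reflection. So $\dim V'=2$, and $\mathfrak s$ is spanned by the rotation of $V'$. Up to a unit, the restriction to the slice is then $d(x_1^2+x_2^2)$ times the volume form of $V^0$. This is a volume form on $Y'$.
\end{proof}

\subsection{Localization to the Largest Strata}

Let $u^\sigma(x,\xi)=u(x,-\xi)$, and define
\[
\delta_j(u)=\tfrac12\big(\tau_j(u)-(-1)^j\tau_j(u^\sigma)\big).
\]
These distributions satisfy \eqref{scale} and are invariant under the rotations of $x+i\xi$. By the parity of the $u_i$,
\begin{equation}\label{oddalpha}
\alpha_l(\phi)=\sum_{i+j=l}\delta_j(u_i)\qquad\text{for odd }l.
\end{equation}

\begin{lemma}\label{ordinary}
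If $u$ is supported over a compact set of ordinary points of $V$, then $\delta_j(u)=0$ for all $j$.
\end{lemma}

\begin{proof}
Let $\check u$ be the inverse Fourier transform of $u$ in $\xi$. Then
\[
\tau_h(u)=h^{-n}\int_H\int_V\tr\Big(\gamma^{-1}\check u\Big(\frac{\gamma x+x}2,\frac{\gamma x-x}h\Big)\Big)\,dx\,d\gamma .
\]
Only a neighborhood of the set $\{\gamma x=x\}$ contributes to the expansion. The stabilizer of an ordinary point $x$ acts on the slice $V_x\cong\R^m$ through a finite group. Near $(\gamma,x)$, the set $\{\gamma x=x\}$ is therefore a manifold of codimension $n-\dim V_x^\gamma$, and this number is also the rank of the differential of $\gamma x-x$.

Substitute $hy$ for the normal coordinates and expand. The contribution is $h^{-\dim V_x^\gamma}\sum_ih^ic_i(u)$. The change $(h,y)\mapsto(-h,-y)$ only reverses the second argument of $\check u$, so $c_i(u^\sigma)=(-1)^ic_i(u)$. Finally, $m-\dim V_x^\gamma$ is even because $\det(\gamma|V_x)=1$.
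\end{proof}

Let $c$ be the least value of $c_L$ over all $L$ that are not ordinary, with $c=\infty$ if there are none. Let $\mathcal S$ be the finite set of strata of codimension $c$ that are not ordinary. For $L\in\Sigma\in\mathcal S$, let $b_\Sigma^p$ be the number $b_{H_L}(F)$ computed on $V_L'$, with $F$ as in Lemma~\ref{local}. It does not depend on $L$.

The strata have finite volume. Indeed, the stratum with isotropy group $S$ lies in the principal part of $W^S/N_G(S)$, and principal parts of quotients of closed manifolds have finite volume (\cite{BH1}; see also \cite[\S2]{Ri}).

\begin{proposition}\label{first}
We have $a_l^p=0$ for odd $l<c$. If $c$ is odd, then
\[
a_c^p=(4\pi)^{c/2}\sum_{\Sigma\in\mathcal S}b_\Sigma^p\Vol(\Sigma).
\]
\end{proposition}

\begin{proof}
For odd $l\le c$, we show that $\alpha_l(\phi)$ is zero if $l<c$, and that it equals $(4\pi)^{(c-m)/2}\sum_{\mathcal S}b_\Sigma^p\int_\Sigma\phi$ if $l=c$. We use induction on the largest codimension of a stratum meeting the support of $\phi$. By a partition of unity, we may assume that $\phi$ is supported near one point $L$. If $L$ is ordinary, so are the nearby points, and the assertion follows from \eqref{oddalpha} and Lemma~\ref{ordinary}.

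Otherwise, write $x=(x_0,x')$ with $x_0$ fixed and $x'\in V_L'$. Let $\tau_j'$ and $\delta_j'$ be the distributions of $V_L'$. Then
\begin{equation}\label{product}
\tau_j(u)=(2\pi)^{c_L-m}\,\tau_j'\Big(\int u\,dx_0\,d\xi_0\Big),
\end{equation}
and the same holds for $\delta_j$.

Suppose that $c_L=c$. Nonzero vectors of $V_L'$ lie on strata of smaller codimension, so they are ordinary. By Lemma~\ref{ordinary}, $\delta_j'$ is supported in $\{x'=0\}$. Being rotation invariant, it is supported at the origin of $T^*V_L'$. By \eqref{scale},
\[
\delta_j'\big(u(\lambda x',\lambda\xi')\big)=\lambda^{2(j-c)}\delta_j'(u).
\]
Hence $\delta_j'=0$ for $j<c$, and $\delta_c'(u)$ depends only on $u(0)$.

Let $c$ be odd. On the Gaussian, the $\delta_j'$ with $j$ odd are the Laurent coefficients of the even part of \eqref{mehler}. So the even part of $Z$ is regular at $s=0$, and $\delta_c'(u)=b_\Sigma^p\,u(0)$ for scalar $u$. On fixed covectors, $|\xi_0|^2_{x_0}$ is the dual metric of $\Sigma$. Thus
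\[
\alpha_c(\phi)=(2\pi)^{c-m}b_\Sigma^p\int\phi(x_0,0)\,e^{-|\xi_0|^2_{x_0}}dx_0\,d\xi_0=(4\pi)^{(c-m)/2}b_\Sigma^p\int_\Sigma\phi .
\]

Suppose finally that $c_L>c$. Let $\phi_\eta=\phi\,\chi(|x'|/\eta)$, where $\chi$ is a cutoff equal to $1$ near $0$. The symbols $u_i$ belonging to $\phi_\eta$ have the form $\eta^{-i}v_\eta(x_0,x'/\eta,\xi)$, with $v_\eta$ bounded in the Schwartz space. By \eqref{product} and \eqref{scale}, $\alpha_l(\phi_\eta)=O(\eta^{c_L-l})$ tends to zero with $\eta$. So does $\int_\Sigma\phi_\eta$ for $\Sigma\in\mathcal S$, by dominated convergence. The induction hypothesis applies to $\phi-\phi_\eta$, and we let $\eta\to0$.
\end{proof}

It remains to show that $c$ is odd and that the $b_\Sigma^p$ cannot cancel in all degrees. Fix $L\in\Sigma\in\mathcal S$. For the rest of this section we write $(H,V)=(H_L,V_L')$ and $n=\dim V$. By \eqref{fiber},
\[
b_\Sigma^0=b_H(\R),\qquad\sum_pb_\Sigma^p=b_H(\Lambda V\otimes F'),
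\]
where $F'$ is a representation containing the trivial one.

\subsection{Strata of Codimension One}

Here $H$ is transitive on the unit sphere. By the decomposition into spherical harmonics, the equivariant polynomials form a free module over $\R[|x|^2]$, with generators of degrees $d_i$, say. Thus
\[
Z(s)=\sum_i\frac{e^{-s(d_i+n/2)}}{1-e^{-2s}},\qquad b_H(F)=\frac14\sum_i(2-n-2d_i).
\]
Every boundary stratum is singular or reversing. So Proposition~\ref{first} gives
\begin{equation}\label{a1}
a_1^0=\frac{\sqrt\pi}2\sum_{\text{boundary strata}}(2-n_\Sigma)\Vol(\Sigma).
\end{equation}
Now take $F=\Lambda V\otimes F'$. The identity of $V$ is a generator of degree one. If $n=1$, half of the generators have degree zero and half have degree one. Therefore
\begin{equation}\label{signboundary}
\sum_pb_\Sigma^p<0\quad\text{if }n_\Sigma\ge2,\qquad\sum_pb_\Sigma^p=0\quad\text{if }n_\Sigma=1.
\end{equation}

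\subsection{Strata of Higher Codimension}

We begin with a residue calculation. Suppose that a circle acts on $V$ without nonzero fixed vectors. Write $V_\C=V_+\oplus V_-$ according to the sign of the weights, and put
\[
k=\dim V_+=n/2,\qquad R=S(V_+\oplus V_+)\otimes\det V_+ .
\]
This is the module that governs the failure of reciprocity for covariants in \cite{St2} and \cite{VdB}.

\begin{lemma}\label{circle}
Let $C$ be a compact group acting on $V$, whose identity component is a central circle without nonzero fixed vectors. For every real virtual representation $F$,
\[
b_C(F)=(-1)^k\dim(R\otimes F_\C)^C .
\]
In particular, $b_C(\Lambda^kV)=(-1)^k$, and $b_C(\Lambda^pV)=0$ for $p\ne k$.
\end{lemma}

\begin{proof}
Let $r=e^{-s}$. Since $V_-$ is dual to $V_+$, the integrand of \eqref{molien} is
\[
\frac{(-1)^k\tr(\gamma|F)\det(\gamma|V_+)}{\det(1-r\gamma|V_+)\det(1-r^{-1}\gamma|V_+)} .
\]
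On each component of $C$ we write $\gamma=\zeta\gamma_0$ and integrate against $d\zeta/(2\pi i\zeta)$. For $r<1$, the poles inside the unit circle are $\zeta=0$ and the zeros of the second factor of the denominator. The sum of the residues at the zeros of either factor is rational in $r$, and $r\mapsto1/r$ interchanges the two sums. All residues add up to zero. Hence $Z(s)+Z(-s)$ is the average over the components of $\Res_{\zeta=0}-\Res_{\zeta=\infty}$.

These two residues are Laurent polynomials in $r$. At $r=1$, the expansion in powers of $\zeta$ shows that the average of $\Res_0$ is $(-1)^k\dim(R\otimes F_\C)^C$. The average of $-\Res_\infty$ is the same expression with $V_-$ in place of $V_+$, and has the same value since $F$ is real. For the last assertion, the lowest weight spaces of $R$ and of $\Lambda V_\C$ are the dual lines $\det V_+$ and $\det V_-$.
\end{proof}

\begin{proposition}\label{sign}
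Suppose that $2\le c<\infty$. Then $c$ is odd. If $\Sigma\in\mathcal S$ is reversing, then $b_\Sigma^0>0$. If it is not, then $b_\Sigma^0=0$ and $(-1)^{(c+1)/2}\sum_pb_\Sigma^p>0$.
\end{proposition}

\begin{proof}
All nonzero vectors of $V$ are ordinary, so $V/H$ has no boundary strata. By Lemma~\ref{knop}, all their stabilizers are finite. Thus $c=n-\dim H$, and every weight of a maximal torus has a finite kernel. It follows that $H^0$ is trivial, a circle, or $SU(2)$, and that in the last case all weights are odd.

If $\gamma$ fixes a vector $x\ne0$, then $V\cong\mathfrak h\oplus V_x$ gives $\epsilon(\gamma)=\det(\gamma|V_x)=1$. So the elements outside $H^+=\ker\epsilon$ have no fixed vectors, and
\begin{equation}\label{split}
b_H(\R)=\frac{b_{H^+}(\R)}{[H:H^+]}+\int_{H\setminus H^+}\frac{d\gamma}{\det(1-\gamma)} .
\end{equation}
The last integrand is positive. If $H$ is finite, then $H\ne H^+$, and an orientation reversing isometry without fixed vectors forces $n=c$ to be odd. If $H$ is infinite, then $n$ is even and $\dim H$ is odd, so again $c$ is odd.

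By \eqref{split}, we may now replace $H$ by $H^+$. It suffices to show that $b_H(\R)=0$, and that for infinite $H$ the number $(-1)^{(c+1)/2}b_H(F)$ is nonnegative for every $F$ and positive for $F=\Lambda V$. Note that $s\mapsto-s$ multiplies the integrand of \eqref{molien} by $(-1)^n\det\gamma$. If $H$ is finite, this shows that $Z$ is odd, so $b_H(\R)=0$.

Let $H^0$ be a circle, so that $c=2k-1$, and let $C$ be its centralizer. A component of $H\setminus C$ consists of conjugate elements, which have determinant $-1$ since $\epsilon=1$. It contributes an odd function to $Z$. Thus $b_H=b_C/[H:C]$, and Lemma~\ref{circle} gives the assertions.

Let $H^0=SU(2)$, so that $c=2k-3$ and $k>2$. As $SU(2)$ has no outer automorphisms, $H$ is a quotient of $SU(2)\times\Gamma$ with $\Gamma$ finite. Write $F_\C=\bigoplus_jS^j\C^2\otimes F_j$, and let $R_j$ be the weight $j$ subspace of $R$. The Weyl density is $\frac12(2-\zeta^2-\zeta^{-2})$. Its product with the character of $S^j\C^2$ is $\frac12(\zeta^j+\zeta^{-j}-\zeta^{j+2}-\zeta^{-j-2})$. Lemma~\ref{circle}, applied to $S^1\times\Gamma$, yields
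\[
b_H(F)=\frac{(-1)^{k-1}}2\sum_j\mu_j,\qquad\mu_j=\dim(R_{j+2}\otimes F_j)^\Gamma-\dim(R_j\otimes F_j)^\Gamma .
\]
The lowest weight $\kappa$ of $R$ is at least $k>2$, so $b_H(\R)=0$.

The weight one space $Q\subset V_+$ is nonzero, and is self-dual as a $\Gamma$-module. Hence $S(V_+\oplus V_+)$ contains a nonzero $\Gamma$-invariant element of weight two. Multiplication by it embeds $R_j$ in $R_{j+2}$, so $\mu_j\ge0$.

Finally, let $F=\Lambda V$, so that $F_\C\cong\det V_+\otimes\Lambda(V_-\oplus V_-)$. Its weight spaces of weights $\kappa$ and $\kappa-2$ are
\[
F_\kappa=\det V_+,\qquad F_\kappa\oplus F_{\kappa-2}=\det V_+\otimes\Lambda^2(Q\oplus Q).
\]
Also $R_{\kappa+2}=\det V_+\otimes S^2(Q\oplus Q)$, and $\Gamma$ acts trivially on $(\det V_+)^2$. Therefore
\begin{align*}
\mu_\kappa+\mu_{\kappa-2}&=\dim S^2(Q\oplus Q)^\Gamma+\dim\Lambda^2(Q\oplus Q)^\Gamma-2\\
&=4\dim(Q\otimes Q)^\Gamma-2>0.\qedhere
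\end{align*}
\end{proof}

\subsection{Consequences for the Spectrum}

We now combine these calculations.

\begin{theorem}\label{forms}
Let $\mathcal F$ be a Riemannian foliation of a closed, connected manifold, with any bundle-like metric. The odd invariants $a_j^p$ vanish for all $j$ and $p$ if and only if the leaf closures all have the same dimension and are transversally orientable. Otherwise, let $c$ be the codimension in $X$ of the set of singular or reversing leaf closures. Then $c$ is odd, $a_j^p=0$ for all odd $j<c$, and $a_c^p\ne0$ for some $p$. The same holds for the invariant forms of a compact group action.
\end{theorem}

\begin{proof}
By Propositions~\ref{first} and \ref{sign}, only the nonvanishing remains to be shown. Let $c=1$. If some $n_\Sigma\ge2$, then $\sum_pa_1^p<0$ by \eqref{signboundary}. If all $n_\Sigma=1$, then $a_1^0>0$ by \eqref{a1}. Let $c\ge3$. By Proposition~\ref{sign}, $a_c^0>0$ if some $\Sigma\in\mathcal S$ is reversing, and $(-1)^{(c+1)/2}\sum_pa_c^p>0$ if none is.
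\end{proof}

Since $a_0^0=\Vol(X)>0$ \cite{Ri}, the spectra determine $m$, and we obtain the following.

\begin{corollary}
Among Riemannian foliations whose leaf closures of maximal dimension are transversally orientable, the basic Hodge spectra determine whether $X_{\rm sing}$ is empty, and they determine its dimension if it is not.
\end{corollary}

A Riemannian foliation is a \emph{Killing foliation} if its Molino sheaf is constant. Its leaf closures are then swept out by an abelian algebra $\mathfrak a$ of global transverse Killing fields. Every Riemannian foliation of a closed, simply connected manifold is a transversally orientable Killing foliation \cite{Mo}.

\begin{corollary}\label{killing}
Consider a transversally orientable Killing foliation, or a torus action on an orientable manifold. If $X_{\rm sing}$ is empty, all odd invariants vanish. Otherwise the first nonzero ones are given by \eqref{volume}. In particular, the spectra determine the dimension and the volume of $X_{\rm sing}$.
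\end{corollary}

\begin{proof}
The fields in $\mathfrak a$ and their covariant derivatives define equivariant functions on $W$, so their values at $w$ are fixed by $G_w$. The values of the fields span $U$, and $\mathfrak g_w$ consists of the derivatives of the fields that vanish at the point. Thus $G_w$ acts trivially on $U$ and on $\mathfrak g_w$. For a torus action this is evident.

By orientability, no point is reversing. For $L\in\Sigma\in\mathcal S$, the group $H_L^0$ is a central torus. It is a circle, by transitivity if $c=1$ and by the proof of Proposition~\ref{sign} otherwise. In \eqref{fiber}, the complement of $V_L'$ is a trivial representation of dimension $q-2k$. Lemma~\ref{circle} gives $\sum_pb_\Sigma^pz^p=(-z)^k(1+z)^{q-2k}$, and we apply Proposition~\ref{first}.
\end{proof}

\section{The Odd Basic Heat Invariants on Functions}\label{parity}

Let $H\subset O(V)$ satisfy (B), with $n=\dim V$ and $m=\dim V/H$. For $\chi\in\{1,\epsilon\}$, let $A_\chi\subset\C[V]$ be the space of polynomials that transform by $\chi$. We write $\Pi_\chi$ and $\tau^\chi$ for the objects of Section~\ref{setup} with $F=\chi$.

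If $D$ is a differential operator on $V$ with polynomial coefficients, let $D^\dagger$ be its formal transpose. If $D$ is $H$-invariant and preserves degrees, put
\[
Z^\chi_D(r)=\tr(Dr^N|A_\chi),\qquad0<r<1.
\]
For $D=1$, the next lemma is the functional equation of Stanley and Knop.

\begin{lemma}\label{reciprocity}
The functions $Z_D^\chi$ are rational in $r^{1/2}$, and
\[
Z^1_D(1/r)=(-1)^mZ^\epsilon_{D^\dagger}(r).
\]
\end{lemma}

\begin{proof}
Let $f_1,\dots,f_m$ be a homogeneous system of parameters of $A_1$, of degrees $d=(d_1,\dots,d_m)$. Put $B=\C[f_1,\dots,f_m]$ and $df=df_1\wedge\dots\wedge df_m$. The ring $A=\C[V]^{H^0}$ is normal, and it is Cohen--Macaulay by \cite{HR}. So $A$ and its summands $A_1$ and $A_\epsilon$ are graded free $B$-modules of finite rank.

By duality for the finite map $Y\to\operatorname{Spec}B$, the trace identifies the $m$-forms on $Y$ that are regular in codimension one with $\operatorname{Hom}_B(A,B)\,df$. By Lemma~\ref{knop}, the module of these forms is $A\omega$. Hence the pairing $A\times A\to B$ defined by
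\[
\langle a,a'\rangle\,df=\operatorname{Tr}(aa'\omega)
\]
is perfect. The form $\omega$ has degree $n$ and transforms by $\epsilon$. We may therefore choose dual homogeneous bases $(e_i)$ of $A_1$ and $(e_i')$ of $A_\epsilon$, and
\[
\deg e_i+\deg e_i'+n=d_1+\dots+d_m .
\]

On the principal stratum of $V/H^0$, the direct image of Lebesgue measure is a constant multiple of $|\omega|$. So the operators induced there by $D$ and $D^\dagger$ are transposes with respect to $\omega$. This is an algebraic identity on a Zariski dense set, and it persists on $Y$. In our bases, $D$ and $D^\dagger$ are matrices of polynomial differential operators in $f$. Summing over the sheets of $Y\to\operatorname{Spec}B$, we see that these matrices are transposes with respect to $df$.

Only the diagonal entries contribute to the traces, and only through their terms $f^\beta\partial_f^\beta$. In the $i$th entry of $D$, these terms form a polynomial $p_i(\theta)$ in the operators $\theta_j=f_j\partial_{f_j}+\frac12$. The transpose of $\theta_j$ is $-\theta_j$. With $\kappa_i=\deg e_i+\frac12(n-\sum d_j)$, we obtain
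\[
Z_D^1(r)=\sum_i\sum_\theta p_i(\theta)\,r^{d\cdot\theta+\kappa_i},\qquad
Z_{D^\dagger}^\epsilon(r)=\sum_i\sum_\theta p_i(-\theta)\,r^{d\cdot\theta-\kappa_i},
\]
where $\theta$ runs over $(\N+\frac12)^m$. It remains to observe that
\[
\sum_{\theta\in\N+1/2}\theta^a\rho^\theta=(\rho\,\partial_\rho)^a\frac1{\rho^{-1/2}-\rho^{1/2}}
\]
is multiplied by $(-1)^{a+1}$ under $\rho\mapsto1/\rho$.
\end{proof}

\begin{proposition}\label{duality}
We have $\tau_j^\epsilon=(-1)^j\tau_j^1$ for all $j$.
\end{proposition}

\begin{proof}
Let $z=x+i\xi$. Polynomials times the Gaussian are dense in the Schwartz space. By invariance, it thus suffices to test the identity on $u=p(z,\bar z)e^{-|z|^2}$, where $p$ is $H$-invariant and of bidegree $(e,e)$.

Let $h=\tanh(s/2)$ and $r=e^{-s}$. The operator $u^w(\sqrt h\,x,\sqrt h\,D)$ has the Weyl symbol $h^ep\,e^{-h|z|^2}$, and $e^{-h|z|^2}$ is the symbol of $\cosh^n(s/2)\,r^N$. Multiplying a Weyl symbol by $\bar z_i/\sqrt2$ or by $z_i/\sqrt2$ amounts to taking the symmetrized product of the operator with the coordinate $y_i$ or the derivative $\partial_i$ of $\C[V]$. On an operator of the form $r^{N/2}Dr^{N/2}$, these two operations are
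\[
D\mapsto\tfrac12\big(r^{-1/2}y_iD+r^{1/2}Dy_i\big),\qquad
D\mapsto\tfrac12\big(r^{1/2}\partial_iD+r^{-1/2}D\partial_i\big).
\]
The involution $D(r)\mapsto D(1/r)^\dagger$ commutes with the first and anticommutes with the second. Starting from $D=1$, we obtain
\[
\tau_h^\chi(u)=h^e\cosh^n(s/2)\,Z^\chi_{D(r)}(r),\qquad D(1/r)^\dagger=(-1)^eD(r).
\]
Here $D(r)$ is a Laurent polynomial in $r^{1/2}$, whose coefficients are invariant and preserve degrees. So $\tau^\chi_h(u)$ is meromorphic at $h=0$. Since $h\mapsto-h$ corresponds to $r\mapsto1/r$, Lemma~\ref{reciprocity} gives $\tau^1_{-h}(u)=(-1)^m\tau_h^\epsilon(u)$. Comparing the Laurent coefficients completes the proof.
\end{proof}

The operator $(u^\sigma)^w$ is the transpose of $u^w$, and $\Pi_\chi$ is its own transpose. Hence $\tau_h^\chi$ annihilates symbols that are odd in $\xi$, and only even $i$ contribute in Lemma~\ref{local}. By \eqref{duhamel} and Proposition~\ref{duality}, the odd part $\sum_{l\text{ odd}}h^{l-m}\alpha_l(\phi)$ on functions is the asymptotic expansion of
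\begin{equation}\label{oddpart}
\tfrac12\tr\big((\Pi_1-\Pi_\epsilon)\psi e^{-h^2P'}\phi\big)=\int_{\epsilon(\gamma)=-1}\int_V\mathcal K(h^2,\gamma x,x)\,\phi(x)\,dx\,d\gamma .
\end{equation}
This leads to the following theorem.

\begin{theorem}\label{functions}
Consider a Riemannian foliation of a closed, connected manifold, or a compact group action.
\begin{enumerate}
\item Suppose that {\rm(B)} holds. If no leaf closure is reversing, then for every bundle-like metric and every $J$,
\[
K_B^0(t)=\frac1{(4\pi t)^{m/2}}\big(a_0^0+a_2^0t+\dots+a_{2J}^0t^J+O(t^{J+1})\big).
\]
If some leaf closure is reversing, then for every bundle-like metric some odd $a_j^0$ is nonzero, and the first such invariant is positive.
\item If {\rm(B)} fails and $m\ge2$, then $a_1^0\ne0$ for some bundle-like metric.
\end{enumerate}
\end{theorem}

\begin{proof}
For (1), we use a nonnegative partition of unity. If no point is reversing, then \eqref{oddpart} vanishes in every chart. In general it is nonnegative, since $\mathcal K>0$. If the center of the chart is reversing and $\phi(0)>0$, the region $|x|\le h$ contributes at least a positive constant as $h\to0$. The odd part of the expansion is then the expansion of a function bounded below by a positive constant, so it has a positive leading term.

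For (2), choose a boundary stratum with $n_\Sigma\ge3$. Multiply the metric by a positive basic function that equals $1$ outside a small neighborhood of a point of $\Sigma$. The metric remains bundle-like. As $\dim\Sigma\ge1$, we can change $\Vol(\Sigma)$ in this way without affecting the other terms of \eqref{a1}.
\end{proof}

A boundary stratum with $n_\Sigma=1$ is reversing, so the criterion stated in the introduction follows.

\section{Examples}\label{examples}

We describe the examples as actions of a group $G$ on a manifold $W$. Each also gives a Riemannian foliation, by suspending a homomorphism with dense image from a surface group to $G$. For the local product metric, its basic spectra are the invariant spectra of $W$, and its slices are those of the action.

\begin{example}
Let $SO(3)$ act on the unit sphere $S^3$ with two fixed points. The invariant eigenvalues are $l(l+2)$ for $l\ge0$, so
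\[
K_B^0(t)=e^t\Big(\frac{\sqrt\pi}{2\sqrt t}-\frac12\Big)+O(t^\infty).
\]
This agrees with \eqref{a1}, for two points with $n_\Sigma=3$. The action preserves orientation, and all leaf closures of the suspension are transversally orientable. Both forms of the parity conjecture therefore fail.

They also fail without boundary. Let the normalizer of a maximal torus of $SU(2)$ act on $S^4\subset\C^2\oplus\R$. The two fixed points are reversing, and $c=m=3$. By \eqref{split}, each contributes $\frac18$ to the constant term of $K_B^0(t)$.
\end{example}

\begin{example}
For the rotations of $S^2$ about an axis (see \cite[Example 4.1]{Ri}),
\[
K_B^0=K_B^2=\sum_{l\ge0}e^{-l(l+1)t},\qquad K_B^1=2K_B^0-2 .
\]
There are no odd terms on functions. The term $-2$ on one-forms counts the two singular leaf closures, as \eqref{volume} predicts.
\end{example}

\begin{example}\label{berger}
Let $X_1,X_2,X_3$ be an orthonormal basis of left invariant fields on the unit sphere $SU(2)$. Consider the Berger metric with Laplacian $-X_1^2-X_2^2-2X_3^2$, and let a circle act by left translations. This action is free. Its invariant eigenvalues are
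\[
l(l+2)+j^2,\qquad l,\,j\text{ even},\quad|j|\le l,
\]
with each pair $(l,j)$ counted once.

Next, let $T^2$ act on $(S^2\times S^2)/\pm1$, where both spheres have curvature $2$. This action has orbits of dimensions $0$, $1$ and $2$. Its invariant eigenvalues are
\[
2a(a+1)+2b(b+1),\qquad a,b\ge0,\quad a+b\text{ even}.
\]
The substitution $l=a+b$, $j=a-b$ identifies the two lists. So a smooth orbit space and a singular one can be isospectral on functions, a possibility raised in \cite{AS}. Both actions satisfy the hypotheses of Corollary~\ref{killing}, and by \eqref{volume} their spectra on one-forms distinguish them.
\end{example}

\end{document}
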